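\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip,amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Vf}{\mathbf V_{\!F}}
\newcommand{\Vm}{\mathbf V_{\!M}}
\newcommand{\dl}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CAT}{\mathsf{CAT}}

\title{The Exact Order of the Risk of Weighted Power Fr\'echet Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

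\begin{document}
\maketitle

\begin{abstract}
We study the $\alpha$-Fr\'echet mean of a weighted sequence of independent observations with arbitrary laws, for every $\alpha>1$.
In any Hadamard space, an explicit increasing function of the error is dominated in the increasing convex order by a scalar Rademacher series. On the real line, the reverse domination holds up to a constant.
We deduce a formula that bounds the $L^p$ risk in all Hadamard spaces and gives its exact order in Hilbert spaces, for all weights and all laws, precisely when $p\geq\max\{1,\alpha-1\}$.
This removes one of the three terms from a recent bound of Sch\"otz and yields fast rates without a dimension condition.
For $\alpha=2$, we bound the mean squared error by the weighted sum of the Fr\'echet variances, with constant one.
Under a positive curvature bound, we extend the upper bound for power means and find the optimal order of the quadratic risk constant as the data domain approaches a hemisphere.
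\end{abstract}

\tableofcontents

\section{Introduction}

The error of an average of independent random vectors in a Hilbert space is well understood. Each of its moments is given, up to constants, by an explicit expression in the laws of the summands.
Power Fr\'echet means replace averages in metric spaces. They are nonlinear even on the real line, and their accuracy depends both on the fluctuations of the data and on how the mass is arranged around the target.
This article finds the corresponding expression for them.

Let $(\Q,d)$ be a Hadamard space and $\alpha>1$. Let $Y_i\sim\mu_i$, $i\in\mathbb N$, be independent, and let $w_i\geq0$ with $\sum_iw_i=1$.
Write $\bar m$ and $\hat m$ for the $\alpha$-Fr\'echet means of $\bar\mu:=\sum_iw_i\mu_i$ and $\hat\mu:=\sum_iw_i\delta_{Y_i}$, and $D:=d(\bar m,\hat m)$ for the error.
We assume only that $\bar\mu$ has a finite $(\alpha-1)$-moment.
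For $1<\alpha\leq2$, Sch\"otz \cite[Theorem 5.1]{Sch26} proved
\begin{equation}\label{eq:old}
\|D\|_\alpha\leq c_\alpha\Bigl(\sigma_{\alpha-1}^{\phi}\Sigma_{2\alpha-2}^{1/2}+\sigma_{\alpha-1}^{\phi/2}\Sigma_\alpha^{1/2}+\Sigma_\alpha^{1/\alpha}\Bigr),
\qquad \phi:=\frac{2-\alpha}{\alpha-1}.
\end{equation}
Here, with independent copies $Y_i'$ of the $Y_i$,
\[
\sigma_s:=\int d(y,\bar m)^s\dl\bar\mu(y),\qquad
\Sigma_s:=\frac12\sum_iw_i^{s/(\alpha-1)}\,\E[d(Y_i,Y_i')^s].
\]

Our contributions are as follows.
\begin{enumerate}[label=(\alph*)]
\item Our main result, Theorem~\ref{thm:main}, replaces \eqref{eq:old} by a two-sided estimate for all $\alpha>1$. With independent random signs $\eps_i$, put
\begin{gather*}
\Psi(t):=\int t\max\{d(y,\bar m),t\}^{\alpha-2}\dl\bar\mu(y),\\
Z:=\sum_i\eps_iw_i\,d(Y_i,Y_i')\max\{d(Y_i,\bar m),d(Y_i',\bar m)\}^{\alpha-2}.
\end{gather*}
Then $\E[\Phi(\Psi(D))]\leq\E[\Phi(C_\alpha|Z|)]$ for every nondecreasing convex $\Phi$, with an explicit $C_\alpha$. On $\R$, the reverse inequality holds with another constant.
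For $p\geq\max\{1,\alpha-1\}$, we obtain a deterministic formula that bounds $\|D\|_p$ in every Hadamard space and equals it up to constants in every Hilbert space, whatever the weights and laws. This range of $p$ cannot be enlarged.

\item The middle term of \eqref{eq:old} can be deleted (Corollary~\ref{cor:two}). For iid data, the leading constant is governed by $1/\sigma_{\alpha-2}$ rather than by the larger $\sigma_{\alpha-1}^\phi$, and faster rates under small-ball conditions hold in any dimension (Corollary~\ref{cor:iid}).

\item For $\alpha=2$, we prove $\E[D^2]\leq\sum_iw_i^2\Vf[Y_i]$, where $\Vf$ is the Fr\'echet variance (Theorem~\ref{thm:quad}). The observations need not share a law or a mean.

\item In a $\CAT(1)$ ball of radius $R<\pi/2$, the upper bound in (a) persists for $\alpha\geq2$, and for $\alpha<2$ if the diameter is less than $\pi/2$ (Theorem~\ref{thm:pospower}).
For $\alpha=2$, the best risk constant has order $(\cos R)^{-2}$ (Theorem~\ref{thm:posquad}), which settles a question left open in \cite[Remark A.18]{Sch26}.
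\end{enumerate}

\textbf{Related work.}
For iid data and $\alpha=2$, the bound $\Vf[Y_1]/n$ was proved in \cite{LPRS23} under an additional lower curvature bound. Leave-one-out arguments \cite{Esc24,BS25} dispense with that assumption at the price of a constant.
Boukhateb, Brunel, and Stromme \cite[Theorem 5.1]{BBS26} recently obtained the constant one for iid data in all Hadamard spaces.
For differing laws, the best earlier bound \cite[Theorem 3.1]{Sch26} involves the metric variance, which can be almost twice the Fr\'echet variance.

\emph{Power Fr\'echet means.}
The iid version of \eqref{eq:old} is in \cite{Sch25}. That paper also gives asymptotic lower bounds for particular laws, points out the gap between $1/\sigma_{\alpha-2}$ and $\sigma_{\alpha-1}^\phi$, and proves fast rates in finite-dimensional spaces.
Rico and Sch\"otz \cite{RS26} treat dependent data.
These works and \cite{Sch26} use stability arguments for their dimension-free bounds and require $\alpha\leq2$. We know of no earlier lower bound that matches an upper bound for every law.

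\emph{Methods.}
As in \cite{LPRS23,BBS26} for $\alpha=2$, we control the error by the slope of the empirical objective at $\bar m$, measured in the tangent cone.
The slope is itself the error of a quadratic mean in that cone, so the quadratic theory applies to it.
Comparing a Lipschitz function with symmetrized distances is an idea of Kontorovich \cite{Kon14}, who used it for exponential moments. Truncation levels such as $s_*$ below are classical for sums of independent variables; see \cite{Kla80}.
In positive curvature, we build on the first-order comparison of Yokota \cite{Yok16} in the form used in \cite{Sch26}.

\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:quad}, \ref{sec:power}, and \ref{sec:pos} state the results for quadratic means, for power means, and under positive curvature.
Appendix~\ref{app:geo} contains the geometric tools, Appendix~\ref{app:proofs} the statistical proofs, and Appendix~\ref{app:ana} two analytic lemmas.

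\section{General Preliminaries}\label{sec:prelim}

\textbf{Notation.}
The symbols $c$, $c_\alpha$, $c_{\alpha,p},\dots$ denote positive constants that depend only on their indices and may change between occurrences.
We write $\|A\|_p:=\E[|A|^p]^{1/p}$.
The sequences $(Y_i)$, $(Y_i')$, and $(\eps_i)$ are independent, and indices with $w_i=0$ are discarded.
We use the constants
\begin{gather*}
\beta_-:=\min\{1,\alpha-1\},\qquad\beta_+:=\max\{1,\alpha-1\},\qquad
K_\alpha:=2^{|\alpha-2|},\qquad L_\alpha:=\max\{2,\alpha-1\},\\
\lambda_\alpha:=\alpha-1\quad(\alpha\leq2),\qquad\lambda_\alpha:=1/2\quad(\alpha>2).
\end{gather*}

\subsection{Geometry}

All spaces are complete and separable. In a Hadamard space, separability is no restriction for laws concentrated on separable sets, since one may pass to their closed convex hull.

For $x\in\Q$, the completed tangent cone $T_x$ is a Hadamard space \cite[Theorem II.3.19]{BH99}.
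For $u,v\in T_x$, write $|u|$ for the distance to the apex $0$ and $\ip uv:=|u||v|\cos\angle(u,v)$, so that $d(u,v)^2=|u|^2+|v|^2-2\ip uv$.
The vector $\log_xy\in T_x$ has length $d(x,y)$ and points along the geodesic from $x$ to $y$.
Angles do not exceed comparison angles \cite[Proposition II.1.7]{BH99}. Hence $\log_x$ is $1$-Lipschitz if $\Q$ is Hadamard.
Put
\[
X_x(y):=d(x,y)^{\alpha-2}\log_xy,\qquad X_x(x):=0.
\]
By the first variation formula \cite[Corollary II.3.6]{BH99}, the right derivative of $d(y,\cdot)^\alpha$ along a unit-speed geodesic leaving $x$ in direction $e$ is $-\alpha\ip{X_x(y)}e$.

\subsection{Fr\'echet Mean}

Let $\PP^s$ denote the laws with a finite $s$-th moment. For $\eta\in\PP^{\alpha-1}$, the $\alpha$-Fr\'echet mean $m_\alpha(\eta)$ minimizes
\[
F_\eta(q):=\int\bigl(d(y,q)^\alpha-d(y,o)^\alpha\bigr)\dl\eta(y),
\]
where $o$ is any reference point. In our settings it exists and is unique (Lemmas~\ref{lem:slope} and \ref{lem:posslope}).
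We always assume $\bar\mu\in\PP^{\alpha-1}$, so $\hat\mu\in\PP^{\alpha-1}$ almost surely.
As the unique minimizer of a function that is measurable in the data and continuous in $q$, the mean $\hat m$ is measurable on the completed probability space.
The \emph{slope} of $\eta$ at $x$ is
\[
G_\eta(x):=\sup_{e\in T_x,\,|e|\leq1}\int\ip{X_x(y)}e\dl\eta(y)\geq0.
\]
By first variation and dominated convergence, it vanishes at every minimizer of $F_\eta$.

\subsection{Moments and Convex Order}

The Fr\'echet and metric variances are $\Vf[Y]:=\inf_q\E[d(Y,q)^2]$ and $\Vm[Y]:=\frac12\E[d(Y,Y')^2]$.
A \emph{test function} is a convex $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$.
For nonnegative random variables, $A\preceq B$ means that $\E[\Phi(A)]\leq\E[\Phi(B)]$ for all test functions. This is the increasing convex order.
By convexity, $A_1\preceq b_1B$ and $A_2\preceq b_2B$ imply $A_1+A_2\preceq(b_1+b_2)B$, and $\E[B\mid\mathcal F]\preceq B$.

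We use four facts about Rademacher sums with deterministic coefficients $b_i\in\R$ and $x_i$ in a Hilbert space; see \cite{LT91}, and \cite{LO94} for the constant in (R4).
\begin{enumerate}[label=(R\arabic*)]
\item $\E[\Phi(|\sum_i\eps_ib_i|)]$ is nondecreasing in each $|b_i|$.
\item $\max_{k\leq N}|\sum_{i\leq k}\eps_ib_i|\preceq2|\sum_{i\leq N}\eps_ib_i|$, by L\'evy's inequality and $2\Phi(x)\leq\Phi(2x)$.
\item $\E|\sum_i\eps_ib_i|^\gamma\leq c_\gamma(\sum_ib_i^2)^{\gamma/2}$ for $\gamma>0$.
\item $(\sum_i\|x_i\|^2)^{1/2}\leq\sqrt2\,\E\|\sum_i\eps_ix_i\|$.
\end{enumerate}

\section{2-Fr\'echet Means in Hadamard Spaces}\label{sec:quad}

In this section, $\Q$ is Hadamard and $\alpha=2$.

\subsection{Preliminaries}

We need the quadruple inequality, the variance inequality, and contraction in the $1$-Wasserstein distance \cite[Propositions 2.4 and 4.4, Theorem 6.3]{Stu03}. For $\eta,\nu\in\PP^1$,
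\begin{gather}
|d(y,q)^2-d(y,p)^2-d(z,q)^2+d(z,p)^2|\leq2\,d(y,z)\,d(q,p),\tag{QI}\label{QI}\\
d(q,m_2(\eta))^2\leq F_\eta(q)-F_\eta(m_2(\eta)),\tag{VI}\label{VI}\\
d(m_2(\eta),m_2(\nu))\leq W_1(\eta,\nu).\tag{CP}\label{CP}
\end{gather}

\subsection{The Weighted-Sample Bound}

\begin{theorem}[Sharp mean squared error]\label{thm:quad}
For all weights and laws with $\bar\mu\in\PP^1$,
\[
\E[D^2]\leq\sum_iw_i^2\,\Vf[Y_i].
\]
\end{theorem}

Equality holds in Hilbert spaces. Since $\Vf\leq\Vm$ in Hadamard spaces, the theorem implies \cite[Theorem 3.1]{Sch26}.
The next result needs no second moment. We will apply it in a tangent cone.

\begin{proposition}[Rademacher domination]\label{prop:dom}
If $\bar\mu\in\PP^1$, then $D\preceq10\,\bigl|\sum_i\eps_iw_id(Y_i,Y_i')\bigr|$.
\end{proposition}

\section{Power Fr\'echet Means in Hadamard Spaces}\label{sec:power}

Now $\Q$ is Hadamard and $\alpha>1$ is arbitrary.

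\subsection{Preliminaries}

For $t>0$, put $\psi_t(r):=t\max\{r,t\}^{\alpha-2}$, and let $\psi_0:=0$. Define
\[
\Psi_{\eta,x}(t):=\int\psi_t(d(y,x))\dl\eta(y),\qquad\Psi:=\Psi_{\bar\mu,\bar m},\qquad\hat\Psi:=\Psi_{\hat\mu,\bar m}.
\]
Up to a factor $K_\alpha$, the function $\Psi$ is the contraction modulus of \cite{Sch26}.
It is a continuous increasing bijection of $[0,\infty)$. Moreover, $\psi_t(r)/t^{\beta_-}$ is nondecreasing in $t$ and $\psi_t(r)/t^{\beta_+}$ is nonincreasing, so
\begin{equation}\label{eq:scale}
b^{1/\beta_+}\Psi^{-1}(x)\leq\Psi^{-1}(bx)\leq b^{1/\beta_-}\Psi^{-1}(x),\qquad b\geq1.
\end{equation}
Write $r_i:=d(Y_i,\bar m)$ and $r_i':=d(Y_i',\bar m)$, and put
\[
\xi_i:=d(Y_i,Y_i')\max\{r_i,r_i'\}^{\alpha-2},\qquad a_i:=w_i\xi_i,\qquad
Z=\sum_i\eps_ia_i,\qquad S:=\Bigl(\sum_ia_i^2\Bigr)^{1/2},
\]
with $\xi_i:=0$ if $Y_i=Y_i'$.
Since $\xi_i\leq2\max\{r_i,r_i'\}^{\alpha-1}$, we have $\sum_i\E[a_i]\leq4\sigma_{\alpha-1}<\infty$.
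Finally, define the deterministic quantities
\begin{gather*}
s_*:=\inf\Bigl\{s>0:\sum_i\E[\min\{a_i^2/s^2,1\}]\leq1\Bigr\},\\
\mathcal R_p:=\Psi^{-1}(s_*)+\Bigl(\sum_i\E\bigl[\Psi^{-1}(a_i)^p\,\ind\{a_i>s_*\}\bigr]\Bigr)^{1/p}.
\end{gather*}
The first term of $\mathcal R_p$ accounts for the accumulation of small fluctuations, and the second for single large ones.

\subsection{The Weighted-Sample Bound}

\begin{theorem}[Two-sided bound for the sample $\alpha$-Fr\'echet mean]\label{thm:main}
Let $\alpha>1$ and $\bar\mu\in\PP^{\alpha-1}$.
\begin{enumerate}[label=(\roman*)]
\item In every Hadamard space,
\[
\Psi(D)\preceq C_\alpha|Z|,
\]
where $C_\alpha:=88/(\alpha-1)$ for $\alpha\leq2$ and $C_\alpha:=2\alpha4^\alpha$ for $\alpha>2$.
\item If $\Q=\R$, then also $|Z|\preceq c_\alpha\Psi(D)$.
\item Let $p\geq\max\{1,\alpha-1\}$. In every Hadamard space, $\|D\|_p\leq c_{\alpha,p}\mathcal R_p$. In every Hilbert space,
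\[
c_{\alpha,p}^{-1}\,\mathcal R_p\leq\|D\|_p\leq c_{\alpha,p}\,\mathcal R_p .
\]
\end{enumerate}
\end{theorem}

Infinite values are allowed in (iii), and the choice $p=\alpha$ is always admissible.
The lower bound also holds in closed convex subsets of Hilbert spaces, because their means agree with the ambient ones. An example is the quadratic Wasserstein space over $\R$.

\begin{proposition}[Optimality of the range and of the constant]\label{prop:range}
If $0<p<\max\{1,\alpha-1\}$, then $\|D\|_p/\mathcal R_p$ is unbounded over weights and finitely supported laws on $\R$.
Every constant for which Theorem~\ref{thm:main}\,(i) holds is at least $1/(\alpha-1)$.
\end{proposition}

\begin{remark}[Scope]
The lower bound cannot hold in every Hadamard space. For $n$ equally weighted observations drawn uniformly from the leaves of a regular tripod, $D=0$ unless one leaf receives more than half of the sample. This event is exponentially unlikely, whereas $\mathcal R_p$ has order $n^{-1/2}$.
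We do not treat the median, $\alpha=1$, and we do not claim that the numerical constants are sharp.
\end{remark}

\subsection{Moment Bounds and Rates}

\begin{corollary}[Two terms suffice]\label{cor:two}
For $1<\alpha\leq2$,
\[
\|D\|_\alpha\leq c_\alpha\Bigl(\sigma_{\alpha-1}^\phi\Sigma_{2\alpha-2}^{1/2}+\Sigma_\alpha^{1/\alpha}\Bigr).
\]
\end{corollary}

For $\alpha<2$, the omitted term of \eqref{eq:old} can exceed the remaining two by an arbitrarily large factor \cite[Lemma C.7(iii)]{Sch26}. So even this consequence of Theorem~\ref{thm:main} is strictly stronger than \eqref{eq:old}.

\begin{corollary}[Rates for iid data]\label{cor:iid}
Let $Y_1,\dots,Y_n$ be iid with a fixed nondegenerate law, weights $1/n$, and $\sigma_{2\alpha-2}<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha\geq2$, then $\sqrt n\,\|D\|_2\leq c_\alpha\sigma_{2\alpha-2}^{1/2}/\sigma_{\alpha-2}$ for every $n$.
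\item If $\alpha<2$ and $\sigma_\alpha<\infty$, then $\limsup_n\sqrt n\,\|D\|_\alpha\leq c_\alpha\sigma_{2\alpha-2}^{1/2}/\sigma_{\alpha-2}$, with $1/\infty:=0$.
\item If $\alpha\leq\beta<2$ and $\Pr(r_1\leq t)\geq bt^{\beta-\alpha}$ for some $b>0$ and all small $t$, then $D=O_{\Pr}(n^{-1/(2\beta-2)})$.
\end{enumerate}
\end{corollary}

Part (ii) has the moment dependence of the lower bound in \cite{Sch25}. Part (iii) is the fast rate of that paper without its dimension assumption.

\begin{remark}[Concentration]
Suppose that $a_i\leq M$ almost surely for all $i$. Theorem~\ref{thm:main}\,(i) gives $\E[e^{t\Psi(D)/C_\alpha}]\leq2\,\E[e^{tZ}]$ for $t>0$. Bernstein's bound on the right-hand side shows that, with probability at least $1-2e^{-x}$,
\[
D\leq\Psi^{-1}\bigl(C_\alpha(\|S\|_2\sqrt{2x}+Mx/3)\bigr).
\]
\end{remark}

\section{Fr\'echet Means in $\CAT(\kappa)$ Spaces, $\kappa>0$}\label{sec:pos}

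\subsection{Preliminaries}

After rescaling, $\kappa=1$. Let $\Q$ be a $\CAT(1)$ space with a point $o$ such that $d(o,y)\leq R<\pi/2$ for all $y\in\Q$.
For instance, $\Q$ may be a closed ball in a larger $\CAT(1)$ space; its $2$-Fr\'echet means then agree with the ambient ones \cite[Theorem B]{Yok16}.
We keep the notation of Section~\ref{sec:power}.

\subsection{The Weighted-Sample Bounds}

\begin{theorem}[Power means]\label{thm:pospower}
Let $\alpha\geq2$, or let $1<\alpha<2$ and $\operatorname{diam}\Q\leq R$. Then $\Psi(D)\preceq c_{\alpha,R}|Z|$, and $\|D\|_p\leq c_{\alpha,p,R}\mathcal R_p$ for $p\geq\max\{1,\alpha-1\}$.
\end{theorem}

For $\alpha\geq2$, this covers all radii below that of a hemisphere. For $\alpha<2$, we do not claim that the diameter condition is the weakest possible.

\begin{theorem}[Optimal dependence on the radius]\label{thm:posquad}
For $\alpha=2$ and a universal constant $c$,
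\[
\E[D^2]\leq\frac{c}{\cos^2R}\sum_iw_i^2\,\Vm[Y_i].
\]
\end{theorem}

The multiplier in \cite[Theorem 4.3]{Sch26} has order $(\cos R)^{-4}$, and its radius-only refinement there has order $(\cos R)^{-3}$.
The exponent $2$ cannot be lowered: by \cite[Proposition A.17(iii)]{Sch26}, the positive orthant of the $N$-sphere, for which $\cos^2R=1/(N+1)$, requires a multiplier of at least $N/4$.

\appendix
\section{Geometric Tools}\label{app:geo}

\subsection{The Slope}

\begin{lemma}[The slope as a quadratic mean]\label{lem:cone}
Let $\eta\in\PP^{\alpha-1}$, and let $\nu\in\PP^1(T_x)$ be its image under $X_x$. Then $G_\eta(x)=|m_2(\nu)|$.
\end{lemma}
\begin{proof}
Write $G:=G_\eta(x)$. With reference point $0$, the quadratic objective of $\nu$ at $v\in T_x$ is
\[
|v|^2-2\int\ip uv\dl\nu(u)\geq|v|^2-2G|v|=(|v|-G)^2-G^2.
\]
By the definition of $G$, its infimum is $-G^2$. So its minimizer has length $G$.
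\end{proof}

\begin{lemma}[Slope inequality]\label{lem:slope}
Let $\Q$ be Hadamard and $\eta\in\PP^{\alpha-1}$. Then $m:=m_\alpha(\eta)$ exists uniquely and, for all $x\in\Q$,
\begin{equation}\label{eq:slope}
\Psi_{\eta,x}(d(x,m))\leq K_\alpha\lambda_\alpha^{-1}\,G_\eta(x).
\end{equation}
In a Hilbert space, also $G_\eta(x)\leq K_\alpha L_\alpha\Psi_{\eta,x}(d(x,m))$.
\end{lemma}
\begin{proof}
With $t=d(o,q)$ and $r=d(o,y)$, the integrand of $F_\eta(q)$ is at least $|t-r|^\alpha-r^\alpha\geq-\alpha tr^{\alpha-1}$. For $r\leq t/3$, it is at least $(2^\alpha-1)(t/3)^\alpha$.
Thus $F_\eta$ is coercive. It is also continuous and convex, so it has a minimizer $m$ \cite[Chapter 2]{Bac14}.

Let $t:=d(x,m)>0$. Fix $y$, and put $a:=d(y,x)$ and $b:=d(y,m)$. The triangle inequality gives
\begin{equation}\label{eq:max}
\tfrac12\max\{a,t\}\leq\max\{a,b\}\leq2\max\{a,t\}.
\end{equation}
Take a planar comparison triangle $\tilde y,\tilde x,\tilde m$, and put $u:=\tilde y-\tilde x$, $u':=\tilde y-\tilde m$, and $J(u):=|u|^{\alpha-2}u$.
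Angle comparison, Lemma~\ref{lem:J}, and \eqref{eq:max} give
\[
a^{\alpha-1}\cos\angle_x(y,m)+b^{\alpha-1}\cos\angle_m(y,x)
\geq\frac{\ip{J(u)-J(u')}{u-u'}}t
\geq\frac{\lambda_\alpha}{K_\alpha}\psi_t(a).
\]
The integral of the left-hand side against $\eta$ is at most $G_\eta(x)+G_\eta(m)=G_\eta(x)$. This proves \eqref{eq:slope}. Taking for $x$ a second minimizer proves uniqueness.

In a Hilbert space, $G_\eta(x)=\|\int J(y-x)\dl\eta(y)\|$ and $\int J(y-m)\dl\eta(y)=0$. Subtract the two integrals, and apply Lemma~\ref{lem:J} and \eqref{eq:max}.
\end{proof}

\subsection{Tools for Positive Curvature}

We work in the setting of Section~\ref{sec:pos} and write $\zeta:=\cos R$.
For $x\notin\{p,y\}$,
\begin{equation}\label{eq:cos}
\cos d(y,p)-\cos d(x,p)\cos d(x,y)\leq\sin d(x,p)\sin d(x,y)\cos\angle_x(p,y).
\end{equation}
This is angle comparison if the perimeter is less than $2\pi$. Otherwise $\cos d(y,p)\leq\cos(d(x,p)+d(x,y))$, which implies \eqref{eq:cos}; see also \cite[proof of Lemma A.3]{Sch26}.

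We record two consequences. First, let $a:=d(x,p)$ and $b:=d(x,y)$. Then \eqref{eq:cos} gives $\sin a\sin b\,(1-\cos\angle_x(p,y))\leq d(p,y)^2/2$. Using $\sin a\geq a(\pi-a)/\pi$, we get
\begin{equation}\label{eq:log}
d(\log_xp,\log_xy)^2=(a-b)^2+2ab\,(1-\cos\angle_x(p,y))
\leq\Bigl(1+\frac{\pi^2}{(\pi-a)(\pi-b)}\Bigr)d(p,y)^2.
\end{equation}
Second, let $\alpha\geq2$. The function $u(r):=r^{\alpha-1}/\sin r\geq r^{\alpha-2}$ is increasing on $[0,\pi)$. Put
\[
\bar u(x):=\int u(d(y,x))\dl\eta(y),\qquad k(x):=\int u(d(y,x))\cos d(y,x)\dl\eta(y).
\]
Multiplying \eqref{eq:cos} by $u(d(y,x))$ and integrating yields
\begin{equation}\label{eq:foc}
\int u(d(y,x))\cos d(y,p)\dl\eta(y)\leq k(x)\cos d(x,p)+G_\eta(x)\sin d(x,p).
\end{equation}
The choice $p=o$ gives
\begin{equation}\label{eq:k}
k(x)\geq\frac{\zeta\bar u(x)-G_\eta(x)}{\cos d(x,o)}\geq\zeta\bar u(x)-\frac{G_\eta(x)}\zeta.
\end{equation}

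\begin{lemma}[Slope inequality under positive curvature]\label{lem:posslope}
Under the hypotheses of Theorem~\ref{thm:pospower}, every law $\eta$ has a unique $\alpha$-Fr\'echet mean, and
\[
\Psi_{\eta,x}(d(x,x'))\leq c_{\alpha,R}\bigl(G_\eta(x)+G_\eta(x')\bigr)\qquad\text{for all }x,x'\in\Q.
\]
\end{lemma}
\begin{proof}
Write $t:=d(x,x')>0$, $a:=d(y,x)$, $b:=d(y,x')$, and $G:=G_\eta(x)+G_\eta(x')$.

\emph{The case $\alpha\geq2$.}
Adding \eqref{eq:foc} for the pairs $(x,x')$ and $(x',x)$ gives
\[
\int(u(a)-u(b))(\cos b-\cos a)\dl\eta(y)+(1-\cos t)(k(x)+k(x'))\leq G\sin t.
\]
The integrand is nonnegative. By \eqref{eq:k} and $t/2\leq\tan(t/2)\leq1/\zeta$,
\[
\tfrac12\zeta t\,(\bar u(x)+\bar u(x'))\leq(1+\zeta^{-2})G.
\]
The inequality follows, because $t(u(a)+u(b))\geq\psi_t(a)/K_\alpha$ by \eqref{eq:max}.

\emph{The case $\alpha<2$.}
In a spherical comparison triangle, let $\varrho(s)$, $0\leq s\leq t$, be the distance from $\tilde y$ to the points of the opposite side. Then $\varrho\leq\min\{R,a+t\}$.
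The function $f:=\varrho^\alpha/\alpha$ is continuously differentiable. Except at one point at most,
\[
f''=\varrho^{\alpha-2}\bigl((\alpha-1)\varrho'^2+\varrho\cot\varrho\,(1-\varrho'^2)\bigr)\geq\min\{\alpha-1,R\cot R\}\,(a+t)^{\alpha-2}.
\]
By angle comparison,
\[
a^{\alpha-1}\cos\angle_x(y,x')+b^{\alpha-1}\cos\angle_{x'}(y,x)\geq f'(t)-f'(0)\geq\psi_t(a)/c_{\alpha,R}.
\]
Now integrate against $\eta$.

\emph{Existence and uniqueness.}
Ekeland's variational principle \cite{Eke74} provides a minimizing sequence $(x_j)$ for $F_\eta$ with $G_\eta(x_j)\to0$.
All distances are less than $\pi$, so $\Psi_{\eta,x}(t)\geq t^{\beta_+}/\pi$ for $t\leq\pi$. The inequality just proved therefore shows that $(x_j)$ is Cauchy and that any two minimizers coincide.
\end{proof}

For $\alpha\geq2$, existence and uniqueness are due to Yokota \cite{Yok17}.
The next lemma measures the quadratic inequalities against the weight
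\[
\omega(q):=\pi^2/4-d(o,q)^2>0.
\]
Its first part is implicit in \cite[proof of Theorem A.2]{Sch26}.

\begin{lemma}[Location-dependent inequalities]\label{lem:weighted}
Let $\alpha=2$ and $m:=m_2(\eta)$. For all $q,p,y,z\in\Q$,
\begin{gather}
F_\eta(q)-F_\eta(m)\geq\frac{\zeta\,d(q,m)^2}{2\,\omega(m)},\label{eq:wVI}\\
|d(y,q)^2-d(y,p)^2-d(z,q)^2+d(z,p)^2|\leq\frac{8\pi^2\,d(y,z)\,d(q,p)}{\max\{\omega(q),\omega(p)\}}.\label{eq:wQI}
\end{gather}
\end{lemma}
\begin{proof}
The function $\arccos^2$ is convex, with derivative $-2u(a)$ at $\cos a$. For $a=d(y,m)$, this gives $d(y,q)^2-a^2\geq2u(a)(\cos a-\cos d(y,q))$.
Since $G_\eta(m)=0$ and $\bar u\geq1$, inequalities \eqref{eq:foc} and \eqref{eq:k} yield
\[
F_\eta(q)-F_\eta(m)\geq2k(m)(1-\cos d(q,m))\geq\frac{2\zeta\,(1-\cos d(q,m))}{\cos d(m,o)}.
\]
Now \eqref{eq:wVI} follows from $1-\cos s\geq2s^2/\pi^2$ and $\cos d(m,o)\leq2\omega(m)/\pi$.

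For \eqref{eq:wQI}, assume $\omega(p)\geq\omega(q)$. We claim that, for every $x\in\Q$,
\[
d(\log_xq,\log_xp)\leq4\pi^2\,d(q,p)/\omega(p).
\]
If $d(q,p)\geq\omega(p)/(2\pi)$, this holds because the left-hand side is at most $2\pi$.
Otherwise, $\pi-d(x,p)\geq\pi/2-d(o,p)\geq\omega(p)/\pi$ and $\pi-d(x,q)\geq\omega(p)/(2\pi)$. The claim then follows from \eqref{eq:log} and $\omega(p)\leq\pi^2/4$.

Let $x$ move from $y$ to $z$ along the unit-speed geodesic, with direction $e\in T_x$. The Lipschitz function $d(x,q)^2-d(x,p)^2$ has right derivative $2\ip{\log_xp}e-2\ip{\log_xq}e$.
By \eqref{QI} in $T_x$, applied to $\log_xq,\log_xp,e,0$, its absolute value is at most $2\,d(\log_xq,\log_xp)$. Integrating proves \eqref{eq:wQI}.
\end{proof}

\section{Proofs of the Statistical Results}\label{app:proofs}

\subsection{2-Fr\'echet Means in Hadamard Spaces}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
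We may assume that the right-hand side is finite. Use $\bar m$ as the reference point in $F_\eta$, and put $U(\eta):=-\min F_\eta$.
Then $U(\bar\mu)=0$, and $U(\eta)\geq d(\bar m,m_2(\eta))^2$ by \eqref{VI}.

\emph{Step 1 (one observation).}
Let $\eta=\rho+w\mu\in\PP^1$, where $\rho$ has mass $1-w$. Let $Y\sim\mu\in\PP^2$ and $\eta_y:=\rho+w\delta_y$. We show
\begin{equation}\label{eq:onestep}
\E[U(\eta_Y)]\leq U(\eta)+w^2\,\Vf[Y].
\end{equation}
By \eqref{CP}, the random point $M:=m_2(\eta_Y)$ is a Lipschitz function of $Y$, so it has a finite second moment. Let $z$ be the $2$-Fr\'echet mean of the law of $M$.
For any $x\in\Q$, inequality \eqref{QI} gives
\[
F_{\eta_Y}(M)-F_{\eta_Y}(z)\geq F_{\eta_x}(M)-F_{\eta_x}(z)-2w\,d(Y,x)\,d(M,z).
\]
For the law of $M$, inequality \eqref{VI} reads $\E[d(y,M)^2-d(y,z)^2]\geq\E[d(M,z)^2]$ for all $y$.
Integrating this against $\eta_x$ and using $\E[F_{\eta_Y}(z)]=F_\eta(z)$, we obtain
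\[
-\E[U(\eta_Y)]-F_\eta(z)\geq\E\bigl[d(M,z)^2-2w\,d(Y,x)\,d(M,z)\bigr]\geq-w^2\,\E[d(Y,x)^2].
\]
Since $-F_\eta(z)\leq U(\eta)$, minimizing over $x$ proves \eqref{eq:onestep}.

\emph{Step 2 (telescoping).}
Put $\eta_N:=\sum_{i\leq N}w_i\delta_{Y_i}+\sum_{i>N}w_i\mu_i$, so that $\eta_0=\bar\mu$.
Applying \eqref{eq:onestep} conditionally on $Y_1,\dots,Y_{N-1}$ and inducting on $N$ gives
\[
\E[d(\bar m,m_2(\eta_N))^2]\leq\E[U(\eta_N)]\leq\sum_{i\leq N}w_i^2\,\Vf[Y_i].
\]
Almost surely, $W_1(\eta_N,\hat\mu)\leq\sum_{i>N}w_i(r_i+\E[r_i])\to0$. Conclude by \eqref{CP} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Since $\alpha=2$, we have $a_i=w_id(Y_i,Y_i')$, and the claim is $D\preceq10|Z|$.

\emph{Step 1 (the expectation).}
Fix points $x_i$ with $\sum_iw_id(x_i,\bar m)<\infty$. Put $b_i:=w_id(Y_i,x_i)$ and $B:=\E[(\sum_ib_i^2)^{1/2}]$. We show $\E[D]\leq6B$, and may assume $B>0$.

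Let $s:=2B$, and replace $Y_i$ by $x_i$ whenever $b_i>s$. By \eqref{CP}, this moves the population mean by at most $\sum_i\E[b_i\ind\{b_i>s\}]$. It moves the empirical mean by at most the same amount in expectation.
Theorem~\ref{thm:quad} for the modified observations therefore gives
\[
\E[D]\leq2\sum_i\E[b_i\ind\{b_i>s\}]+\E[W]^{1/2},\qquad W:=\sum_ib_i^2\ind\{b_i\leq s\}.
\]
Markov's inequality shows $\Pr(\sup_jb_j\leq s)\geq1/2$. By independence,
\[
B\geq\sum_i\E\bigl[b_i\ind\{b_i>s\}\ind\{b_j\leq s\text{ for all }j\neq i\}\bigr]\geq\tfrac12\sum_i\E[b_i\ind\{b_i>s\}].
\]
Next, $v:=\E[W]$ is finite and $\E[W^2]\leq v^2+s^2v$. H\"older's inequality gives
\[
v^3\leq\E[W^{1/2}]^2\,\E[W^2]\leq B^2(v^2+4B^2v),
\]
which forces $v\leq4B^2$. Hence $\E[D]\leq6B$.
Now take $x_i=Y_i'$, average over these points, and use (R4). This gives $\E[D]\leq6\,\E[S]\leq9\,\E|Z|$.

\emph{Step 2 (the deviation).}
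Let $D_N:=\E[D\mid Y_1,\dots,Y_N]$ and $Z_N:=\sum_{i\leq N}\eps_ia_i$. We claim that
\[
\E[\chi(D_N-D_0)]\leq\E[\chi(Z_N)]\qquad\text{for all convex }\chi\colon\R\to[0,\infty].
\]
Given $Y_1,\dots,Y_{N-1}$, we have $D_N-D_{N-1}=g(Y_N)-\E[g(Y_N')]$, where $g$ is $w_N$-Lipschitz by \eqref{CP}.
For $x\in\R$, Jensen's inequality and symmetry give
\[
\E\bigl[\chi(x+g(Y_N)-\E[g(Y_N')])\bigr]\leq\E\bigl[\chi(x+\eps_N|g(Y_N)-g(Y_N')|)\bigr]\leq\E[\chi(x+\eps_Na_N)].
\]
The last step holds because $s\mapsto\chi(x+s)+\chi(x-s)$ is nondecreasing for $s\geq0$.
The right-hand side is a convex function of $x$ that does not depend on $Y_1,\dots,Y_{N-1}$. The claim follows by induction.

\emph{Step 3 (conclusion).}
Take $\chi(x)=\Phi((\E[D]+x)_+)$ for a test function $\Phi$, and let $N\to\infty$.
Martingale convergence, Fatou's lemma, and (R1) give $D\preceq\E[D]+|Z|$. Step 1 now yields $D\preceq9\,\E|Z|+|Z|\preceq10|Z|$.
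\end{proof}

\subsection{Power Fr\'echet Means in Hadamard Spaces}

The slope inequality involves the random modulus $\hat\Psi$. The next lemma compares it with $\Psi$, uniformly in $t$.
Allowing a large factor $K$ makes the additive error an arbitrarily small multiple of $|Z|$. This is what permits the lower bounds.

\begin{lemma}[Fluctuations of the empirical modulus]\label{lem:mod}
Let $0<\theta\leq1/2$ and $K:=\theta^{-|\alpha-2|}$. Put
\[
H^+:=\sup_{t\geq0}\bigl(\hat\Psi(t)-K\Psi(t)\bigr),\qquad H^-:=\sup_{t\geq0}\bigl(\Psi(t)-K\hat\Psi(t)\bigr).
\]
Then $H^\pm\preceq8\theta^{\beta_-}|Z|$.
\end{lemma}
\begin{proof}
For $\alpha=2$, both suprema vanish, so let $\alpha\neq2$.

\emph{Step 1 (symmetrization).}
By conditional Jensen, $H^\pm\preceq H:=\sup_t\sum_iw_i(\psi_t(r_i)-K\psi_t(r_i'))$.
Let $A_i(t)\geq B_i(t)$ be the larger and the smaller of $\psi_t(r_i)$ and $\psi_t(r_i')$, and put $h_i:=(A_i-KB_i)_+$.
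The function $\psi_t(r)$ is monotone in $r$, in a direction that does not depend on $t$.
By exchangeability, the law of $H$ is thus unchanged if its $i$-th summand is replaced by $w_i(A_i-KB_i)$ when $\eps_i=1$ and by $w_i(B_i-KA_i)$ when $\eps_i=-1$.
We have $A_i-KB_i\leq h_i$ and, as $K\geq1$, also $B_i-KA_i\leq-h_i$. Therefore
\[
H\preceq\sup_t\sum_i\eps_iw_ih_i(t).
\]

\emph{Step 2 (the shape of $h_i$).}
Let $r\leq r^*$ be the two numbers $r_i,r_i'$. For $t\geq r^*$, we have $A_i=B_i$ and $h_i=0$.
On $[0,r^*]$, the function $t\mapsto\psi_t(r^*)$ is linear, while $t\mapsto\psi_t(r)$ is concave for $\alpha<2$ and convex for $\alpha>2$.
In both cases, $A_i-KB_i$ is concave there. Hence every set $\{t:h_i(t)>s\}$ with $s>0$ is an open interval, possibly empty.

In both cases, $h_i(t)>0$ also forces $\max\{r,t\}<\theta r^*$. Then
\[
h_i(t)\leq A_i(t)\leq\theta^{\beta_-}(r^*)^{\alpha-1},\qquad\xi_i\geq(r^*-r)(r^*)^{\alpha-2}\geq\tfrac12(r^*)^{\alpha-1}.
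\]
Thus $0\leq h_i\leq\delta\xi_i$ with $\delta:=2\theta^{\beta_-}$.

\emph{Step 3 (the supremum).}
Condition on all $Y_i$ and $Y_i'$; then $\sum_ia_i<\infty$ almost surely.
For $s\in(0,1)$, write $\{t:h_i(t)>s\delta\xi_i\}=(\ell_i(s),\ell_i'(s))$, with both endpoints equal to $\infty$ if the set is empty. The layer-cake formula gives
\[
\sum_i\eps_iw_ih_i(t)=\delta\int_0^1\Bigl(\sum_i\eps_ia_i\ind\{\ell_i(s)<t\}-\sum_i\eps_ia_i\ind\{\ell_i'(s)\leq t\}\Bigr)\dl s.
\]
Fix $s$ and restrict to $i\leq N$. As $t$ varies, each of the two sums runs through partial sums of $\sum_{i\leq N}\eps_ia_i$ in a fixed order.
By (R2) and (R1), the supremum of its absolute value is $\preceq2|Z|$. Uniform convergence and Fatou's lemma extend this to $N=\infty$.
Adding the two bounds and applying Jensen's inequality in $s$ gives $\sup_t\sum_i\eps_iw_ih_i(t)\preceq4\delta|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
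Put $X_i:=X_{\bar m}(Y_i)$, $X_i':=X_{\bar m}(Y_i')$, and $G:=G_{\hat\mu}(\bar m)$.

\emph{Step 1 (proof of (i)).}
Since $G_{\bar\mu}(\bar m)=0$, Lemma~\ref{lem:cone} shows that the weighted mixture of the laws of the $X_i$ has $2$-Fr\'echet mean $0\in T_{\bar m}$.
By the same lemma, $G$ is the distance from $0$ to $m_2(\sum_iw_i\delta_{X_i})$.
Any two vectors of $T_{\bar m}$ can be drawn in the plane with the same lengths and angle. So Lemma~\ref{lem:J} gives
\begin{equation}\label{eq:Xlip}
d(X_i,X_i')\leq L_\alpha\max\{r_i,r_i'\}^{\alpha-2}\,d(\log_{\bar m}Y_i,\log_{\bar m}Y_i')\leq L_\alpha\xi_i.
\end{equation}
Proposition~\ref{prop:dom} in the Hadamard space $T_{\bar m}$, together with (R1), yields $G\preceq10L_\alpha|Z|$.
By Lemma~\ref{lem:mod} with $\theta=1/2$ and by \eqref{eq:slope},
\[
\Psi(D)\leq K_\alpha\hat\Psi(D)+H^-\leq K_\alpha^2\lambda_\alpha^{-1}G+H^-\preceq\bigl(10L_\alpha K_\alpha^2\lambda_\alpha^{-1}+8\bigr)|Z|.
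\]
The last constant is at most $C_\alpha$.

\emph{Step 2 (upper bound in (iii)).}
Put $\Theta(x):=\Psi^{-1}(x)^p$ and $\gamma:=p/\beta_-\geq1$. By \eqref{eq:scale} and $p\geq\beta_+$, the ratio $\Theta(x)/x$ is nondecreasing, and $\Theta(bx)\leq b^\gamma\Theta(x)$ for $b\geq1$.
Hence
\[
\Phi_0(x):=\int_0^x\frac{\Theta(s)}s\dl s
\]
is a test function, and $2^{-\gamma}\Theta(x)\leq\Theta(x/2)\leq\Phi_0(x)\leq\Theta(x)$.
Part (i) gives $\E[D^p]=\E[\Theta(\Psi(D))]\leq c_{\alpha,p}\E[\Theta(|Z|)]$.
On $\{S>0\}$, we have $\Theta(|Z|)\leq\Theta(S)(1+(|Z|/S)^\gamma)$, so conditioning on the $a_i$ and using (R3) gives $\E[D^p]\leq c_{\alpha,p}\E[\Theta(S)]$.
By Lemma~\ref{lem:square}, $\E[\Theta(S)]$ and $\mathcal R_p^p$ agree up to a factor $c_{\alpha,p}$.

\emph{Step 3 (a lower bound with an error term).}
Let $\Q$ be a Hilbert space. Then $G=\|\sum_iw_iX_i\|$, and $\|X_i-X_i'\|\geq\lambda_\alpha\xi_i$ by Lemma~\ref{lem:J}.
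The series $\sum_i\eps_iw_i(X_i-X_i')$ has the same law as $\sum_iw_i(X_i-X_i')$, so its norm is $\preceq2G$.
By (R4) and conditional Jensen, $S\preceq c_\alpha G$. If $\Q=\R$, then (R1) gives $|Z|\preceq c_\alpha G$.

Let $A$ denote $S$ in the first case and $|Z|$ in the second. Lemmas~\ref{lem:slope} and \ref{lem:mod} give $G\leq c_\alpha\hat\Psi(D)\leq c_\alpha(K\Psi(D)+H^+)$.
Consequently, there is $b_\alpha>0$ such that, for all test functions $\Phi$ and all $\theta\in(0,1/2]$,
\begin{equation}\label{eq:absorb}
\E[\Phi(A)]\leq\tfrac12\E[\Phi(b_\alpha K\Psi(D))]+\tfrac12\E[\Phi(\tau|Z|)],\qquad\tau:=b_\alpha\theta^{\beta_-}.
\end{equation}
If $\Phi$ is Lipschitz, then $\E[\Phi(A)]<\infty$, because $\sum_i\E[a_i]<\infty$.

\emph{Step 4 (proof of (ii)).}
Take $A=|Z|$, and choose $\theta=\theta(\alpha)$ with $\tau\leq1$. For Lipschitz $\Phi$, the last term of \eqref{eq:absorb} is absorbed by the left-hand side.
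Every test function is the increasing limit of the Lipschitz test functions $x\mapsto\int_0^x\min\{\Phi'(s),M\}\dl s$ as $M\to\infty$. This proves (ii).

\emph{Step 5 (lower bound in (iii)).}
Take $A=S$ and $\Phi(x):=\int_0^x\min\{\Theta(s)/s,M\}\dl s$. Then $\Phi(bx)\leq\max\{b,b^\gamma\}\Phi(x)$ for all $b\geq0$.
Conditioning on the $a_i$ and using (R3) gives
\[
\E[\Phi(\tau|Z|)]\leq(\tau+c_\gamma\tau^\gamma)\,\E[\Phi(S)].
\]
Choose $\theta=\theta(\alpha,p)$ so that the factor is at most $1$. Absorb the last term of \eqref{eq:absorb}, and let $M\to\infty$.
We obtain $\E[\Phi_0(S)]\leq\E[\Phi_0(c_{\alpha,p}\Psi(D))]$, and hence $\E[\Theta(S)]\leq c_{\alpha,p}\E[D^p]$. Lemma~\ref{lem:square} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
In the first two examples, all points lie in $[-1,1]$ and only one observation is random. It differs from its copy with probability at most $2\delta$, where $\delta\searrow0$.
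Thus $s_*=0$. Since $\xi_i\leq2^\alpha$ and $\Psi(t)=t^{\alpha-1}$ for $t\geq2$, we get $\mathcal R_p=O(\delta^{1/p})$.

For $p<\alpha-1$, take a single observation that equals $1$ with probability $\delta$ and $0$ otherwise. With probability $1-\delta$, the error is $D=\bar m\sim\delta^{1/(\alpha-1)}$, which is of larger order than $\delta^{1/p}$.

For $p<1$, take weights $\frac12,\frac12$ and $Y_1=-1$. Let $Y_2=-1$ with probability $\delta$, and $Y_2=1$ otherwise. With probability $1-\delta$, the error is $D=|\bar m|\sim\delta/(\alpha-1)$, again of larger order than $\delta^{1/p}$.

For the constant, we use an example from \cite[Lemma C.7]{Sch26}. Let $Y_1$ be uniform on $\{-1,1\}$ with weight $w\searrow0$, and put weight $(1-w)/2$ on each of the deterministic points $\pm1$.
Then $\bar m=0$, $\E|Z|=w$, and $\Psi(D)=D\sim w/(\alpha-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
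Write $\sigma:=\sigma_{\alpha-1}$ and $v:=\|S\|_2$. Jensen's inequality for $x\mapsto x^{-\phi}$ gives $\Psi(t)\geq t(\sigma+t^{\alpha-1})^{-\phi}$.
Distinguishing whether $t^{\alpha-1}\leq\sigma$ or not, and using $1+\phi=1/(\alpha-1)$, we get
\[
\Psi^{-1}(x)\leq c_\alpha(\sigma^\phi x+x^{1+\phi}).
\]
Since $\max\{r_i,r_i'\}\geq d(Y_i,Y_i')/2$, we have $\xi_i\leq2\,d(Y_i,Y_i')^{\alpha-1}$. Hence $v^2\leq8\Sigma_{2\alpha-2}$ and $\sum_i\E[a_i^{\alpha(1+\phi)}]\leq c_\alpha\Sigma_\alpha$.
The definition of $s_*$ gives $\sum_i\Pr(a_i>s_*)\leq1$. By H\"older's inequality,
\begin{equation}\label{eq:Ralpha}
\mathcal R_\alpha\leq\Psi^{-1}(s_*)+c_\alpha\sigma^\phi\Bigl(\sum_i\E[a_i^2\ind\{a_i>s_*\}]\Bigr)^{1/2}+c_\alpha\Sigma_\alpha^{1/\alpha}.
\end{equation}
Finally, $\min\{x^2,1\}\leq\min\{x^2,x\}$ implies $s_*\leq\min\{v,4\sigma\}$. So the first two terms are at most $c_\alpha\sigma^\phi v$, and Theorem~\ref{thm:main}\,(iii) applies.
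\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Here $v^2:=\|S\|_2^2=\E[\xi_1^2]/n\leq8\sigma_{2\alpha-2}/n$, and $\|\Psi(D)\|_2\leq C_\alpha v$ by Theorem~\ref{thm:main}\,(i).
Part (i) follows from $\Psi(t)\geq\sigma_{\alpha-2}t$. Part (iii) follows from Markov's inequality and $\Psi(t)\geq t^{\alpha-1}\Pr(r_1\leq t)\geq bt^{\beta-1}$ for small $t$.

For (ii), use \eqref{eq:Ralpha}. We have $s_*\leq v$, and $\Psi(t)/t\nearrow\sigma_{\alpha-2}$ as $t\searrow0$. This gives the asserted bound for the first term.
For fixed $M>0$, we have $n\,\E[\min\{\xi_1^2/M^2,1\}]\to\infty$, so $ns_*\to\infty$. The second term is therefore $o(n^{-1/2})$.
The third term has order $n^{-1/(\alpha(\alpha-1))}=o(n^{-1/2})$.
\end{proof}

\subsection{Fr\'echet Means under Positive Curvature}

\begin{proof}[Proof of Theorem~\ref{thm:pospower}]
Repeat Steps 1 and 2 of the proof of Theorem~\ref{thm:main}. The tangent cone is still Hadamard, and Lemma~\ref{lem:mod} uses only the triangle inequality in $\Q$.
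Replace \eqref{eq:slope} by Lemma~\ref{lem:posslope} with $\eta=\hat\mu$, $x=\bar m$, and $x'=\hat m$.
By \eqref{eq:log}, the map $\log_{\bar m}$ is $c_R$-Lipschitz, so \eqref{eq:Xlip} holds with $c_RL_\alpha$ in place of its final constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posquad}]
We follow the proof of Theorem~\ref{thm:quad} with a weighted potential. Put
\[
h_\eta(q):=F_\eta(\bar m)-F_\eta(q),\qquad P(\eta):=\sup_q\omega(q)h_\eta(q).
\]
Then $P(\bar\mu)=0$, and $P(\eta)\geq\frac\zeta2d(\bar m,m_2(\eta))^2$ by \eqref{eq:wVI}.
Inequality \eqref{eq:wVI} also shows that $m_2$ is continuous for $W_1$, since $\sup_q|F_\eta(q)-F_\nu(q)|\leq4\pi W_1(\eta,\nu)$.

\emph{Step 1 (quadratic growth of the potential).}
For $\tau\geq0$, the function $h_\eta+\tau\omega$ is maximized at $z_\tau:=m_2((\eta+\tau\delta_o)/(1+\tau))$, which depends continuously on $\tau$.
The difference $h_\eta(z_\tau)-\tau\omega(z_\tau)$ is nonnegative at $\tau=0$ and negative for large $\tau$. Fix $\tau$ at which it vanishes, and write $z:=z_\tau$ and $\omega_*:=\omega(z)$. By \eqref{eq:wVI},
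\[
h_\eta(q)+\tau\omega(q)\leq2\tau\omega_*-\frac{\zeta\,d(q,z)^2}{2\omega_*}\qquad\text{for all }q.
\]
Taking $q=\bar m$ gives $\tau\geq\zeta\,d(\bar m,z)^2/(4\omega_*^2)$. Multiply the display by $\omega(q)$, and use $\tau\omega_*^2=\omega_*h_\eta(z)\leq P(\eta)$. We obtain
\begin{equation}\label{eq:growth}
\omega(q)h_\eta(q)\leq P(\eta)-\tau(\omega(q)-\omega_*)^2-\tfrac\zeta2A^2\leq P(\eta)-\tfrac\zeta4(A^2+B^2),
\end{equation}
where
\[
A:=\sqrt{\omega(q)/\omega_*}\;d(q,z),\qquad B:=|\omega(q)-\omega_*|\,d(\bar m,z)/\omega_*.
\]

\emph{Step 2 (one observation).}
Let $\eta=\rho+w\mu$, $\eta_y=\rho+w\delta_y$, and $Y\sim\mu$ as before. Then $h_{\eta_y}=h_\eta+we_y$ with $e_y:=h_{\delta_y}-h_\mu$. Note that $e_y(\bar m)=0$ and $\E[e_Y(z)]=0$.
Put $\ell_y:=8\pi^2\int d(y,y')\dl\mu(y')$. By \eqref{eq:wQI},
\[
|e_y(q)-e_y(z)|\leq\frac{\ell_y\,d(q,z)}{\max\{\omega(q),\omega_*\}},\qquad|e_y(z)|\leq\frac{\ell_y\,d(\bar m,z)}{\omega_*}.
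\]
Since $\max\{\omega(q),\omega_*\}\geq\sqrt{\omega(q)\omega_*}$,
\[
\omega(q)e_y(q)-\omega_*e_y(z)=\omega(q)(e_y(q)-e_y(z))+(\omega(q)-\omega_*)e_y(z)\leq\ell_y(A+B).
\]
Add $w$ times this inequality to \eqref{eq:growth}, and maximize over $A$ and $B$. This gives
\[
P(\eta_y)\leq P(\eta)+w\omega_*e_y(z)+2w^2\ell_y^2/\zeta.
\]
As $\E[\ell_Y^2]\leq c\,\Vm[Y]$, it follows that $\E[P(\eta_Y)]\leq P(\eta)+c\,w^2\Vm[Y]/\zeta$.

\emph{Step 3 (telescoping).}
Step 2 of the proof of Theorem~\ref{thm:quad}, with $P$ in place of $U$, now yields $\frac\zeta2\E[D^2]\leq\frac c\zeta\sum_iw_i^2\Vm[Y_i]$.
\end{proof}

\section{Analytic Tools}\label{app:ana}

Both lemmas are standard in substance. The first is familiar from the theory of the $p$-Laplacian, and the second is a Rosenthal-type estimate.

\begin{lemma}[The power map]\label{lem:J}
Let $J(u):=|u|^{\alpha-2}u$ on a Hilbert space, with $J(0):=0$. For $u\neq u'$ and $a:=\max\{|u|,|u'|\}$,
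\[
\ip{J(u)-J(u')}{u-u'}\geq\lambda_\alpha a^{\alpha-2}|u-u'|^2,\qquad
\lambda_\alpha\leq\frac{|J(u)-J(u')|}{a^{\alpha-2}|u-u'|}\leq L_\alpha.
\]
\end{lemma}
\begin{proof}
Let $a=|u|\geq b=|u'|$. The case $b=0$ is immediate, so let $b>0$, and let $\vartheta$ be the angle between $u$ and $u'$.
For $0<s<1$, the ratio $(1-s^{\alpha-1})/(1-s)$ lies between $1$ and $\alpha-1$. Hence
\[
\beta_-a^{\alpha-2}(a-b)\leq a^{\alpha-1}-b^{\alpha-1}\leq\beta_+a^{\alpha-2}(a-b).
\]
The first inequality of the lemma follows by comparing the two identities
\begin{align*}
\ip{J(u)-J(u')}{u-u'}&=(a^{\alpha-1}-b^{\alpha-1})(a-b)+ab\,(a^{\alpha-2}+b^{\alpha-2})(1-\cos\vartheta),\\
|u-u'|^2&=(a-b)^2+2ab\,(1-\cos\vartheta).
\end{align*}
Cauchy--Schwarz then gives the lower bound on the quotient.
For the upper bound, write $J(u)-J(u')=a^{\alpha-2}(u-u')+(a^{\alpha-2}-b^{\alpha-2})u'$. The second summand has norm
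\[
|(a^{\alpha-1}-b^{\alpha-1})-a^{\alpha-2}(a-b)|\leq|\alpha-2|\,a^{\alpha-2}(a-b).
\]
Finally, $a-b\leq|u-u'|$ and $1+|\alpha-2|\leq L_\alpha$.
\end{proof}

\begin{lemma}[Moments of the square function]\label{lem:square}
Let $\Theta\geq0$ be nondecreasing, with $\Theta(0)=0$ and $\Theta(bx)\leq b^\gamma\Theta(x)$ for $b\geq1$. Then $\E[\Theta(S)]$ agrees up to a factor $c_\gamma$ with
\[
\Theta(s_*)+\sum_i\E[\Theta(a_i)\ind\{a_i>s_*\}].
\]
\end{lemma}
\begin{proof}
Put $k_i:=\#\{j\neq i:a_j>s_*\}$, which is independent of $a_i$.
If $s_*>0$, put $V:=\sum_i\min\{a_i^2/s_*^2,1\}$; then $\E[V]=1$ by continuity. If $s_*=0$, put $V:=0$.
Both $V$ and $k_i$ are sums of independent $[0,1]$-valued variables with total mean at most $1$. So $\E[e^V]$ and $\E[e^{k_i}]$ are at most $e^{e-1}$.

Splitting $S^2$ according to whether $a_i>s_*$ gives
\[
\Theta(S)\leq2^\gamma\Bigl(\Theta(s_*)(1+V^{\gamma/2})+\sum_i(1+k_i)^{\gamma/2}\,\Theta(a_i)\ind\{a_i>s_*\}\Bigr).
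\]
Taking expectations proves the upper bound.

Conversely, $\Theta(S)\geq\sum_i\Theta(a_i)\ind\{a_i>s_*\}/(1+k_i)$, and $\E[1/(1+k_i)]\geq1/2$ by Jensen's inequality.
If $s_*>0$, then $\E[V^2]\leq2$, so the Paley--Zygmund inequality gives $\Pr(V\geq1/2)\geq1/8$.
Since $S^2\geq s_*^2V$, we get $\E[\Theta(S)]\geq2^{-\gamma/2}\Theta(s_*)/8$.
\end{proof}

\end{document}
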